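# Size effect, lifetime distribution and breaking rate of a time-dependent fiber bundle with local load sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ behavior of a ring of $N$ fatiguing fibers with local load sharing, for Weibull thresholds of any shape. For the power-law breakdown rule with exponent $\rho>1$, we prove that the mean lifetime is asymptotic to an explicit constant times $(\ln N)^{1-\rho}$. For the exponential rule it is of order $\sqrt{\ln N}\,e^{-c\sqrt{\ln N}}$, with $c$ explicit. In both cases the fluctuations obey a Gumbel law, whose width we find. For the power-law rule we also prove that the breaking rate near failure is a constant background plus a power of the time to failure, with exponent $-\rho/(\rho-1)$ and an explicit amplitude.

## I. Introduction

A material under sustained load can fail long after the load is applied, and large specimens tend to fail sooner than small ones. The fiber bundle of Daniels [1], in the time-dependent form of Coleman [2], is the standard model of this effect. Under local load sharing (LLS) [3], the load of a broken fiber passes to its nearest intact neighbors.

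Zhang [4] simulated the time-dependent LLS bundle and proposed two scaling laws. The first is that the mean lifetime decreases as $N^{-\delta}$. The second is that the breaking rate diverges as a power of the time to failure. His derivation of the second law assumes a single dominant crack and replaces an unknown amplitude by a constant.

Other work on the lifetime rests on a weakest-link picture. Tierney [5] found the limit law for the first appearance of a crack of fixed length, and Kuo and Phoenix [6] proved weakest-link limit theorems by recursion. Phoenix and Tierney [7] approximated the lifetime by the time at which a critical crack appears. The closest results to ours are those of Curtin and Scher [8] and of Newman and Phoenix [9,10]. Their approximate theories, tested in [9,10] on up to $10^6$ fibers, give weakest-link behavior and a lifetime of order $(\ln N)^{1-\rho}$ for $\rho>1$. Further simulations are reported in [11].

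The logarithmic size effect and the extreme-value picture therefore belong to these authors. To our knowledge neither the size effect nor a limit law for the full lifetime has been proved, and the exact constant for general Weibull fibers has not been found. We supply these, with crack coalescence and load history fully included. We also treat the exponential rule and the breaking rate. In particular, $N^{-\delta}$ is not the asymptotic law for either rule.

Fiber $i$ accumulates damage at rate $\nu(\sigma_i)$, where $\sigma_i$ is its current load, and breaks when the damage reaches its threshold $d_i$. The thresholds are independent, with
$$P(d_i>x)=e^{-x^\beta},\qquad \beta>0 .$$
Thus the $E_i=d_i^\beta$ are unit exponential variables, and $\mu=\langle d_i\rangle=\Gamma(1+1/\beta)$. The breakdown rule is either $\nu\propto\sigma^\rho$ or $\nu\propto e^{\eta\sigma/\sigma_0}$.

## II. The LLS model

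The fibers lie on a ring under a constant total load $N\sigma$. A *crack* is a maximal run of broken fibers. An intact fiber whose adjacent cracks have total length $k_i$ carries the load $(1+k_i/2)\sigma$. With $1/\nu(\sigma)$ as the unit of time, its damage rate is $f(k_i)$, where
$$f(k)=(1+k/2)^\rho\qquad\text{or}\qquad f(k)=e^{\alpha k},\quad \alpha=\frac{\eta\sigma}{2\sigma_0}.$$
The lifetime $T_N$ is the time of the last break. Below, $c$ and $C$ are positive constants that may change from line to line.

Loads increase as fibers break, so every break time is a nondecreasing function of the thresholds. It is also continuous, piecewise linear and homogeneous of degree one. Simultaneous breaks occur only on finitely many hyperplanes, which we ignore.

For an interval $I$, let $T(I)$ be the time needed to break all of $I$ when the fibers outside $I$ are made unbreakable. It depends only on the thresholds in $I$. Put $p_k(t)=P(T(I)\le t)$ for $|I|=k$. We use four elementary facts.

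**(F1)** Every interval $I$ is broken by time $T(I)$. If $I$ is ever a crack, it becomes one exactly at time $T(I)$, because its two bounding fibers shield it until then.

**(F2)** A crack of length at least $k$ contains an interval $I$ with $k\le|I|<2k$ that is or has been a crack. Indeed, a break joins at most two cracks. This is the Aizenman–Lebowitz argument from bootstrap percolation [12].

**(F3)** Once a crack of length $k$ exists, the bundle fails within a further time $d_{\max}\sum_{j\ge k}1/f(j)$, where $d_{\max}=\max_i d_i$. Also $T_N\le d_{\max}$, and $\|d_{\max}\|_2=O((\ln N)^{1/\beta})$.

**(F4)** We have $P(d_i\le x)\ge\frac12\min(1,x^\beta)$. For positive weights, bounding the density by $\beta x^{\beta-1}$ gives
$$P\Big(\sum_{j=1}^k w_jd_j\le y\Big)\le\frac{\Gamma(1+\beta)^k\,y^{\beta k}}{\Gamma(1+\beta k)\prod_j w_j^\beta}\le\prod_{j=1}^k\Big(\frac{Cy}{kw_j}\Big)^\beta .$$

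## III. Lifetime of the bundle

Define
$$\psi(z)=-\ln\langle e^{-zd_i}\rangle,\qquad J=\int_0^\infty\psi(y^{-\rho})\,dy .$$
The function $\psi$ is increasing and concave, with $\psi(z)\le\mu z$ and logarithmic growth. Hence $J<\infty$ for $\rho>1$.

**Theorem 1.** *For the power-law rule with $\rho>1$ and any $\beta>0$, there are numbers $t_N$ such that*
$$\langle T_N\rangle\sim t_N\sim\Big(\frac J\rho\Big)^{\rho}\Big[\frac{2(\rho-1)}{\ln N}\Big]^{\rho-1},\tag{1}$$
*and, for every real $x$,*
$$P\big(T_N>t_Ne^{x/D}\big)\to\exp(-e^x),\tag{2}$$
*where $D=\ln N/(\rho-1)$.*

**Theorem 2.** *For the exponential rule with any $\alpha,\beta>0$, there are numbers $t_N\sim\langle T_N\rangle$ such that, for large $N$,*
$$c\le\frac{t_N}{\sqrt{\ln N}\,\exp\big[-\sqrt{(2\alpha/\beta)\ln N}\,\big]}\le C,$$
*and Eq. (2) holds with $D=\sqrt{(2\beta/\alpha)\ln N}$.*

The number $D$ is the effective Weibull modulus of the bundle. For the power-law rule it does not depend on $\beta$.

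For $\beta=1$ one has $J=\pi/\sin(\pi/\rho)$. In this case the usual critical-crack estimate minimizes $(t^k/k!)\prod_{j<k}2f(j)$ over $k$. It gives Eq. (1) without the factor $(J/\rho)^\rho$, which equals $\pi^2/4$ at $\rho=2$.

The condition $\rho>1$ is sharp. For $\rho\le1$, load conservation bounds the total damage rate by $N$, so $T_N\ge N^{-1}\sum_i d_i\to\mu$.

### A. Reduction to one block

Choose integers $m,b$ with $m/b\to0$ and $b/N\to0$. Let $B$ be a block of $b$ fibers with unbreakable surroundings. Let $X$ be the first time at which $B$ contains a crack of length at least $m$, and put $G(t)=P(X\le t)$. The ring contains $Q=\lfloor N/b\rfloor$ disjoint blocks. Define $t_N$ by $QG(t_N)=1$.

**Lemma 1.** *Equation (2) and $\langle T_N\rangle\sim t_N$ hold if $D\to\infty$ and:*

1. *$G(t_Ne^{x/D})/G(t_N)\to e^x$ for every $x$;*
2. *for each $\varepsilon>0$ there is $c>0$ with $G(e^\varepsilon t_N)/G(t_N)\ge e^{cD}$ for large $N$;*
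3. *$\|d_{\max}\|_2\sum_{j\ge m}1/f(j)=o(t_N/D)$ and $\ln(\|d_{\max}\|_2/t_N)=O(D)$.*

*Proof.* Let $U$ be the first time at which the ring has a crack of length at least $m$. By (F1), $U$ is at most the minimum of the $Q$ independent block times, with equality if this crack lies inside a block. The crack is shorter than $2m$ and its position is uniform, so equality has probability $1-o(1)$. Condition 1 now gives Eq. (2) for $U$. By (F3) and condition 3, $\langle T_N-U\rangle=o(t_N/D)$, and Eq. (2) follows.

Condition 2 gives $P(U>e^\varepsilon t_N)\le\exp(-e^{cD})$. Since $U\le d_{\max}$, the Cauchy–Schwarz inequality and condition 3 show that this event contributes $o(t_N)$ to the mean. ∎

### B. Power-law rule: probability of a runaway crack

In this subsection and the next, $t\to0$ and
$$n=t^{-1/(\rho-1)}.$$
We assume $m/n\to\infty$, $m/b\to0$, and that $b$ is at most a fixed power of $n$. Put
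$$\ell=(J/\rho)^{\rho/(\rho-1)},\qquad z(x)=\ell\,(2/x)^\rho,\qquad a=2(\rho-1)\ell .$$
For any value of $\ell$ one has $\int_0^\infty\psi(z(x))dx=2J\ell^{1/\rho}$. Differentiating in $\ell$, and then inserting the value above, gives
$$\int_0^\infty\psi(z(x))\,dx=a+2\ell,\qquad\int_0^\infty z(x)\,\psi'(z(x))\,dx=2\ell .\tag{3}$$
Thus $a_M=\int_0^M\psi(z(x))dx-2\ell$ increases to $a$ as $M\to\infty$. Constants of this type are familiar from small deviations of weighted sums [13]. The task here is to show that interacting cracks do no better than one such sum.

**Lemma 2.**

(a) *For fixed $M$, $p_k(t)\le e^{-(a_M-o(1))n}$ uniformly in $Mn\le k\le b$.*

(b) *$\ln G(t)=-(a+o(1))n$.*

(c) *For each $K$ there is $\theta>0$ with $\sum_{k\le Kn}ke^{\theta k}p_k(t)=O(t^\beta)$. Also $\sum_{2\le k\le b}kp_k(t)=O(t^{2\beta})$.*

*Proof.* Let $\pi(0),\pi(1),\dots$ be the fibers of $I$ in their order of breaking. Take nonincreasing weights $w_j\ge0$ with $w_jf(j)\le1$. When $j\ge1$ fibers are broken, the intact ones satisfy $k_i\le j$ and $\sum_ik_i\le2j$. Convexity gives $f(k_i)\le1+k_if(j)/j$, and every intact fiber has weight at most $1/f(j)$. The weighted sum of the damage rates is therefore at most $2+\sum_j w_j$, which also holds before the first break. Integrating over time gives
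$$\sum_jw_jd_{\pi(j)}\le\Big(2+\sum_jw_j\Big)T(I).\tag{4}$$

(a) By (F2), at the cost of a polynomial factor we may assume $\lceil Mn\rceil\le k<2\lceil Mn\rceil$. Fix $h>0$ with $M/h$ an integer, and let $q=\lfloor hn\rfloor$. Put $w_j=1/f(rq)$ for $(r-1)q\le j<rq$ and $r=1,\dots,M/h$, and $w_j=0$ otherwise. Then $\sum_j w_j=o(1)$.

Suppose the assignment of weights to fibers is fixed in advance. The exponential Markov inequality with parameter $\ell n^\rho$ bounds the probability of Eq. (4), with $T(I)$ replaced by $t$, by
$$\exp\Big\{n\Big[2\ell-h\sum_{r=1}^{M/h}\psi(z(rh))+o(1)\Big]\Big\}.$$

It remains to count assignments. Each crack present by time $t$ contains a fiber that broke with no broken neighbor, and such a fiber has $d_i\le t$. For fixed $\gamma>0$, the probability that $I$ has at least $\gamma n$ fibers with $d_i\le t$ is at most $2^kt^{\beta\gamma n}$. This is smaller than any exponential in $n$.

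Otherwise, for each $r$, the first $rq$ broken fibers form at most $\gamma n$ intervals. The number of assignments is then at most
$$\Big[\sum_{v\le2\gamma n}\binom{k+1}{v}\Big]^{M/h}.$$
Its exponential rate tends to zero with $\gamma$. Letting $\gamma\to0$ and then $h\to0$ proves (a).

(b) The upper bound follows from (a) with $M\to\infty$. For the lower bound, fix a small $\varepsilon$, then a large $M$, then a small $h$ with $M/h$ an integer. Put $q=\lfloor hn/2\rfloor$. We grow a crack from the middle of $B$ in three stages, which involve disjoint sets of fibers.

First, require $d_j\le\varepsilon tf(j)/(2q)$ for consecutive fibers $j=0,\dots,2q-1$. They are then broken by time $\varepsilon t$. By (F4) and Stirling's formula, this has probability at least $\exp[-Chn\ln(1/(\varepsilon h))]$.

Second, for $r=1,\dots,M/h$, add $q$ fibers on each side. Require the thresholds on each side to sum to at most $q\psi'(z_r)$, where $z_r=z(rh)$. The two sides advance simultaneously, each with damage rate at least $f(2rq)$. The total time is at most
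$$(1+o(1))\,\frac{t}{2\ell}\,h\sum_rz_r\psi'(z_r).$$
By Cramér's theorem, the probability is
$$\exp\Big\{-nh\sum_r[\psi(z_r)-z_r\psi'(z_r)]+o(n)\Big\}.$$
Since $0\le z\psi'(z)\le\psi(z)$, both Riemann sums converge as $h\to0$. By Eq. (3), for small $h$ the time is at most $(1+\varepsilon)t$ and the probability is at least $e^{-(a+\varepsilon)n}$.

Third, extend the crack on one side to length $m$. The mean time needed is at most $\mu\sum_{j\ge Mn/2}1/f(j)\le CM^{1-\rho}t$. For large $M$, this stage takes at most $\varepsilon t$ with probability at least $1/2$.

Thus $G((1+3\varepsilon)t)\ge e^{-(a+2\varepsilon)n}$ for small $t$, which proves (b).

(c) Equation (4) with $w_j=1/f(k)$, together with (F4), gives $p_k(t)\le(Ctk^{\rho-1})^{\beta k}$. Choose $\zeta>0$ so that $(Ctk^{\rho-1})^\beta\le e^{-3}$ for $k\le\zeta n$. In that range,
$$p_k(t)\le(Ctk^{\rho-1})^{\beta v}e^{-3(k-v)}\qquad(v=1,2;\ k\ge v).$$
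For $\zeta n<k\le b$, (F2) gives $p_k(t)\le bn\,e^{-\zeta n}$. Both claims follow, with $\theta=\min(1,\zeta/2K)$. ∎

### C. Power-law rule: fluctuations

Lemma 2 determines $G$ only up to a factor $e^{o(n)}$. The Gumbel law needs much finer information about ratios. We obtain it by rescaling the $O(n)$ thresholds around the point of nucleation.

**Lemma 3.** *For every real $x$, $G(te^{x/n})/G(t)\to e^{a'x}$, where $a'=a/(\rho-1)$.*

*Proof.*

**Step 1: a typical event.** Fix a small $\varepsilon>0$. Choose $K$ with $a_K\ge3a/4$, and $s_0\in(0,\varepsilon]$ with $e^{-2s_0/(\rho-1)}\ge0.9$. Put $t_1=e^{2s_0}t$, $k_1=\lceil Kn\rceil$ and $k_2=\lceil Mn\rceil$, where $M\ge K$ will be large. Consider three conditions in $B$.

- (G1) No two disjoint intervals of length at least $k_1$ both have $T\le t_1$.
- (G2) No crack of length at least $k_2$ exists at time $(1-\varepsilon)t$.
- (G3) For every site $o$ and every family of disjoint intervals $S$ with $|S|<k_1$ and $T(S)\le t_1$, one has $\sum_Sy_S\le\varepsilon$, where $y_S=|S|/(k_2+\operatorname{dist}(S,o))$.

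By Lemma 2(a) and independence, (G1) fails with probability at most $e^{-(1.35a-o(1))n}$. By the same lemma, for large $M$, (G2) fails with probability at most $e^{-(a+c)n}$.

For (G3), fix $o$ and let $Z$ be the largest of the sums. Take $\theta$ from Lemma 2(c), applied at $t_1$; it does not depend on $M$. Write each factor $e^{\theta k_2y_S}$ as $1+(e^{\theta k_2y_S}-1)$ and expand. Disjoint intervals are independent, so
$$\langle e^{\theta k_2Z}\rangle\le\prod_S\big[1+(e^{\theta k_2y_S}-1)\,p_{|S|}(t_1)\big]\le\exp(Ck_2t^\beta\ln b)=e^{o(n)} .$$
The second inequality uses $e^{\theta k_2y_S}-1\le k_2e^{\theta|S|}/(k_2+\operatorname{dist}(S,o))$. Hence (G3) fails with probability at most $e^{-\theta\varepsilon Mn+o(n)}$.

Fix $M$ large. By Lemma 2(b), the event $\mathcal A$ that $X\le t$ and (G1)–(G3) hold satisfies $P(\mathcal A)\sim G(t)$.

**Step 2: local rescaling.** For $d\in\mathcal A$, let $I_0$ minimize $T(I)$ among intervals with $k_1\le|I|<2k_1$, using a fixed rule for ties. Let $W$ be the set of fibers of $B$ within distance $4k_2$ of $I_0$. For $|s|\le s_0$, let $\phi_s$ multiply the thresholds in $W$ by $e^s$.

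This map does not change $I_0$. Competing intervals that meet $I_0$ lie in $W$, so their times are all multiplied by $e^s$. Those disjoint from $I_0$ had $T>t_1$ by (G1), and still have $T>e^{s_0}t$. Hence $\phi_s$ is injective on $\mathcal A$.

We claim that, for small $t$,
$$X(\phi_sd)\le t\,e^{s+\kappa|s|},\qquad\kappa=C\varepsilon,\tag{5}$$
where $C$ depends only on $\rho$. For $s\ge0$ this follows from monotonicity and homogeneity.

**Step 3: proof of Eq. (5) for $s<0$.** Run the process with thresholds $\phi_sd$ up to time $X\le t$. Every crack that appears has $T\le t_1$ for the original thresholds.

Let $\tau$ be the first time at which a crack has length at least $k_2$. By (G2), $\tau\ge e^{-s_0}(1-\varepsilon)t$. The interval $I_0$ is broken by time $\tau$. Call the crack containing it the *main crack*, the intact fibers of $B$ bounding that crack its *tips*, and all other cracks *side cracks*. By (G1), side cracks are shorter than $k_1$.

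Let $\tau_i$ be the break time of fiber $i$, let $\nu_i$ be its damage rate, and let $\Delta_{ij}\ge0$ be the jump of $\nu_i$ when $j$ breaks. The damage of fiber $i$ at time $u\le\tau_i$ is
$$\nu_i(u)\,u-\sum_{\tau_j\le u}\Delta_{ij}\tau_j .\tag{6}$$
A dot will denote $d/ds$. Derivatives exist except at finitely many $s$, and they are nonnegative. For an intact fiber, define
$$\Lambda_i(u)=\frac1{\nu_i(u)}\Big[\dot d_i+\sum_{\tau_j\le u}\Delta_{ij}\dot\tau_j\Big].$$
Differentiating the breaking condition gives $\dot\tau_i=\Lambda_i(\tau_i-)$. When the break of $j$ raises $\nu_i$ from $\nu^-$ to $\nu^+$,
$$\Lambda_i^+=\frac{\nu^-}{\nu^+}\Lambda_i^-+\Big(1-\frac{\nu^-}{\nu^+}\Big)\dot\tau_j .\tag{7}$$

Let $H$ be the minimum of $\Lambda_i$ over the tips. At time $\tau$ the main crack, its tips and the adjacent side cracks all lie in $W$. Thus $\dot d_i=d_i$ for a tip $i$, and $\dot\tau_j=\tau_j$ for each fiber that has affected it. The damage (6) is below the current threshold $d_i$, so $H(\tau)\ge\tau$.

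Afterwards, by Eq. (7), $H$ can decrease in only two ways. Write $L$ for the length of the main crack just after the event.

- A side crack adjacent to a tip grows by $g$ fibers. Then $H$ loses at most the fraction $1-\nu^-/\nu^+\le\rho g/L$.
- A tip $j$ breaks, so $\dot\tau_j\ge H$. The other tip keeps $\Lambda\ge H$. Suppose a side crack of length $g$ is absorbed, and the new tip has a side crack of length $g'$ beyond it. Then $H$ loses at most the fraction $f(g+g')/f(L+g')$. This is at most $(2/L)^\rho$ if $g+g'=0$, and at most $3(g+g')/L$ otherwise.

Charge each loss to the side cracks involved, taken in their state when they are absorbed, or at time $X$ if they never are. These cracks are disjoint. Whenever $S$ is charged, $L\ge(k_2+\operatorname{dist}(S,o))/3$ for a fixed site $o\in I_0$. By (G3), the fractional losses sum to at most
$$3(\rho+6)\varepsilon+\sum_{L\ge k_2}(2/L)^\rho=3(\rho+6)\varepsilon+o(1).$$
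The break at time $X$ is that of a tip. Therefore $\dot X\ge H(X-)\ge(1-C\varepsilon)t$. Integrating from $s$ to $0$ gives Eq. (5).

**Step 4: change of variables.** The map $\phi_s$ multiplies $E_i$ by $e^{\beta s}$ for $i\in W$. By injectivity and Eq. (5),
$$G(te^{s+\kappa|s|})\ge\Big\langle\exp\Big[\beta s|W|-(e^{\beta s}-1)\sum_{i\in W}E_i\Big];\ \mathcal A\Big\rangle .$$
Let $\bar w=O(n)$ and $\bar E$ be the means of $|W|$ and $\sum_WE_i$ given $\mathcal A$. Jensen's inequality gives
$$\ln\frac{G(te^{s+\kappa|s|})}{G(t)}\ge\beta s\bar w-(e^{\beta s}-1)\bar E-o(1).$$
At $s=-s_0$ the left side is nonpositive, so $\bar E=O(n)$. Put $y=\beta(\bar w-\bar E)/n$. For a constant $C_\varepsilon$ we then have
$$\ln\frac{G(te^{s+\kappa|s|})}{G(t)}\ge n\,(ys-C_\varepsilon s^2)-o(1),\qquad|s|\le s_0 .\tag{8}$$

For fixed $s$, Lemma 2(b) bounds the left side by $a'n(s+\kappa|s|)+o(n)$. Taking a small fixed $s$ of each sign yields $|y-a'|\le2a'\kappa$ for small $t$.

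Now use Eq. (8) with $s$ of order $1/n$, and then let $\varepsilon\to0$. For every real $x$ we obtain
$$\liminf G(te^{x/n})/G(t)\ge e^{a'x}.$$
Applying this at $te^{x/n}$, with $x$ replaced by $-x$, gives the matching upper bound. The change of $n$ by a factor $1+o(1)$ is harmless because $G$ is monotone. ∎

*Proof of Theorem 1.* Take $m=\lceil(\ln N)^A\rceil$ and $b=m^2$, with $A(\rho-1)>\rho+1/\beta$. Lemma 2(b) gives $t_N\sim(a/\ln N)^{\rho-1}$, which is the expression in Eq. (1). It also gives condition 2 of Lemma 1. At $t=t_N$ we have $a'n\sim\ln N/(\rho-1)$, so Lemma 3 gives condition 1. The choice of $A$ gives condition 3. ∎

### D. Exponential rule

*Proof of Theorem 2.* Put
$$R=\sqrt{(2\alpha/\beta)\ln N},\qquad k=\lceil R/\alpha\rceil,\qquad q=\lceil k^{2/3}\rceil,$$
and take $m=k+q$ and $b=\lceil k^{3/2}\rceil$. Write $t=\chi ke^{-R}$, with $\chi$ in a compact subset of $(0,\infty)$. Note that $\beta\alpha k^2/2=\ln N+O(k)$.

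**Order of magnitude.** List the fibers of an interval $I$ recursively. The last fiber to break splits $I$ into two parts. List the left part, then the right part, then that fiber. The number of possible lists $\pi(0),\pi(1),\dots$ is a Catalan number, at most $4^{|I|}$.

At any time, the cracks adjacent to an intact fiber are listed before it. Hence, if $i$ is the $v$th intact fiber in the list ($v=0,1,\dots$), its position is at least $k_i+v$. With weight $e^{-\alpha j}$ at position $j$, the weighted damage rate is at most $\sum_ve^{-\alpha v}$. Therefore
$$\sum_je^{-\alpha j}d_{\pi(j)}\le\frac{T(I)}{1-e^{-\alpha}} .\tag{9}$$

For $|I|=j\le2m$, keep the first $\min(j,k)$ terms and apply (F4). This gives
$$p_j(t)\le C^k\chi^{\beta\min(j,k)}\exp\Big\{-\frac{\beta\alpha}2\big[k^2-(k-j)_+^2\big]\Big\}.\tag{10}$$

Conversely, $m$ consecutive fibers with $d_j\le e^{\alpha j}t/m$, $j=0,\dots,m-1$, are broken by time $t$. By (F4) this has probability at least
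$$2^{-m}\exp\Big[-\beta\sum_{j\ge0}\big(R-\ln(\chi/2)-\alpha j\big)_+\Big].$$
Summing the arithmetic series, and using (F2) with Eq. (10), we find for large $N$
$$N^{-1}(c\chi^\beta)^k\le G(t)\le N^{-1}(C\chi^\beta)^k,\tag{11}$$
with $c$ and $C$ independent of $\chi$. So $t_N/(ke^{-R})$ lies between two positive constants, as claimed.

**Fluctuations.** We first show that, given $X\le t$,
$$Y=\sum_{i\in B}(1-E_i)=(1+o(1))k\quad\text{in probability}.\tag{12}$$
If the crack formed at time $X$ is longer than $m+q$, it joins two cracks with lengths $j_1,j_2\ge q$ and $j_1+j_2\ge k$. Then $(k-j_1)_+^2+(k-j_2)_+^2\le k(k-q)$. By Eqs. (10) and (11), this has conditional probability at most $e^{-ckq+O(k)}\to0$.

We may thus assume $T(I)\le t$ for some $I$ with $m\le|I|\le m+q$. Fix such an interval and condition on $T(I)\le t$.

- By Eq. (9), the first $k-q$ listed fibers have $d_i\le Cke^{-\alpha q}$. Their $E_i$ sum to $o(1)$.
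- At most $3q$ fibers of $I$ remain. By Harris's inequality [14], a decreasing and an increasing event of independent variables are negatively correlated. Hence $\max_IE_i\le k^{1/4}$, except with conditional probability $2ke^{-k^{1/4}}$.
- The fibers outside $I$ are unaffected by the conditioning. Their contribution to $Y$ is at most $k^{9/10}$ in absolute value, except with probability $2e^{-ck^{3/10}}$.

There are at most $b^2$ choices of $I$, each with $P(T(I)\le t)\le G(t)$. A union bound proves Eq. (12).

Rescaling all thresholds in $B$ gives the identity
$$\frac{G(te^s)}{G(t)}=\Big\langle\exp\Big[\beta sb-(e^{\beta s}-1)\sum_{i\in B}E_i\Big]\ \Big|\ X\le t\Big\rangle .\tag{13}$$
Take $s=x/(\beta k)$. By Eq. (12) and $b=o(k^2)$, the exponent tends to $x$ in probability. Fatou's lemma shows that the lower limit of the ratio is at least $e^x$. Exchanging $t$ and $te^s$ shows that the limit equals $e^x$, uniformly for $\chi$ in compact sets.

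This is condition 1 of Lemma 1 with $D=\beta k\sim\sqrt{(2\beta/\alpha)\ln N}$. Iterating it gives condition 2. Condition 3 holds because $e^{-\alpha m}\le e^{-R-\alpha q}$ and $\ln N=O(k^2)$. ∎

## IV. Breaking rate near failure

We return to the power-law rule with $\rho>1$.

**Theorem 3.** *Fix $\zeta>0$ and $\lambda>1$, and let $u=u_N$ satisfy $N^{1-\rho+\zeta}\le u\le N^{-\zeta}$. In probability, the largest crack at time $T_N-u$ has length asymptotic to*
$$L(u)=2\Big[\frac{\mu}{(\rho-1)u}\Big]^{1/(\rho-1)} .$$
*In probability, the number of breaks between $T_N-\lambda u$ and $T_N-u$ is asymptotic to $\int_u^{\lambda u}r(v)\,dv$, where*
$$r(v)=N\beta t_N^{\beta-1}+\frac2\mu\Big[\frac{\mu}{(\rho-1)v}\Big]^{\rho/(\rho-1)} .\tag{14}$$

The second term is $-L'(v)\sim(2/\mu)f(L(v))$. It confirms the exponent $\rho/(\rho-1)$ of Ref. [4], and identifies the amplitude left undetermined there as $2/\Gamma(1+1/\beta)$. It dominates only when the time to failure is below $N^{-(\rho-1)/\rho}$, up to logarithmic factors.

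*Proof.* Keep $m$ and $b$ from the proof of Theorem 1, and put $t_1=2t_N$. All statements below hold with probability tending to one.

**Only one crack reaches length $m$.** Let $I$ be the first such crack. Let $I'$ minimize $T$ among intervals disjoint from $I$ with length in $[m,2m)$, with ties broken at random. By rotation invariance, each of $I$ and $I'$ lies inside a block. By Lemma 2(a), for small $\varepsilon$ no block contains two disjoint intervals of length at least $m$ with $T\le e^\varepsilon t_N$.

Thus $T(I')\le T_N$ would force the two smallest block times to differ by at most $T_N-U=o(t_N/D)$. This has vanishing probability, because by Lemma 3 the points $D\ln(X/t_N)$ of the blocks converge to a Poisson process of intensity $e^xdx$. By (F2), all cracks other than the main crack, the one containing $I$, stay shorter than $m$.

**Concentration.** Let $Y_i$ be a stationary sequence, with $Y_i$ depending only on thresholds within distance $2m$ of $i$. Suppose each of its moments is bounded by a power of $\ln N$. Split a sum of $l$ consecutive terms into $O(m)$ sums of independent terms, and apply Rosenthal's moment inequality [15] with a high moment. For any $\gamma>0$, the sum deviates from its mean by at most
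$$N^\gamma\big(1+\sqrt{l\langle Y_i^2\rangle}\big),$$
except with probability smaller than any power of $N$. We may therefore use this bound for polynomially many sums at once.

Call fiber $i$ *clean* if no interval $S$ with $|S|<m$ and $T(S)\le t_1$ contains $i$ or is adjacent to it. By Lemma 2(c), a fiber is clean with probability $1-o(1)$. Until it becomes a tip of the main crack, a clean fiber stays intact and receives damage at most $t_1$.

Both $d_i$ and $(d_i-t_1)_+\mathbf 1_{\{i\text{ clean}\}}$ have mean $\mu+o(1)$. So both average to $\mu+o(1)$ on every interval of length at least a fixed power of $N$. In every such interval, the fraction of clean fibers is $1-o(1)$.

**Growth of the main crack.** Let $\tau(k)$ be the time at which its length first reaches at least $k$; the overshoot is at most $m$. Let $k'=\lceil(1+\varepsilon)k\rceil$, with $k$ between a fixed power of $N$ and $N/4$.

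Breaking $\lceil(k'-k)/2\rceil$ fibers on each side gives an upper bound on $\tau(k')-\tau(k)$. For a lower bound, note that the clean fibers absorbed in this period must receive total damage $(\mu-o(1))(k'-k)$ as tips. The two tips together receive damage at rate at most $2f(k'+m)$. Hence
$$\frac{(\mu-o(1))(k'-k)}{2f(k'+m)}\le\tau(k')-\tau(k)\le\frac{(\mu+o(1))(k'-k)}{2f(k)} .$$
Sum these bounds up to length $N/4$, bound the remaining time by (F3), and let $\varepsilon\to0$. For $k$ between two fixed powers of $N$ with exponents in $(0,1)$,
$$T_N-\tau(k)\sim\frac{\mu}{\rho-1}\,(k/2)^{1-\rho}.$$
Inverting gives $L(u)$.

The number of tip breaks in the window is at most the growth of the main crack, and at least the number of clean fibers it absorbs. It is therefore asymptotic to $L(u)-L(\lambda u)$, the integral of the second term of Eq. (14).

**The other breaks.** Consider a deterministic window $(t,t+w]$ with $t\in[t_N/2,2t_N]$ and $w$ of order $u$. Each break that is not at a tip completes a distinct crack $S$ with $|S|<m$ and $T(S)$ in the window. Single fibers contribute $(1+o(1))N\beta t^{\beta-1}w$ to the mean number of such intervals. The rescaling used in Eq. (13) gives $p_k(te^s)\le e^{\beta ks}p_k(t)$ for $s\ge0$. By Lemma 2(c), longer intervals then contribute only $O(Nt^{2\beta-1}w)$.

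For a lower bound, count the fibers $i$ with $d_i$ in the window and with no adjacent interval $S$ satisfying $|S|<m$ and $T(S)\le t_1$. These two conditions are independent, so the mean count is again $(1+o(1))N\beta t^{\beta-1}w$. Such a fiber breaks exactly at time $d_i$ unless the main crack reaches it first. Since it is not clean, there are only $o(L(u))$ exceptions up to time $T_N-u$.

Apply the concentration bound to all these windows with endpoints on a grid of spacing $u/\ln N$. For small $\gamma$, the errors are negligible compared with $Nt_N^{\beta-1}u+L(u)$. The random window in the theorem lies between two grid windows of asymptotically equal length, and $T_N/t_N\to1$. This gives the first term of Eq. (14). ∎

## V. Conclusions

Under both breakdown rules, the lifetime of the LLS bundle tends to zero more slowly than any power of $N$, and its fluctuations follow a Gumbel law. For the power-law rule with $\rho>1$ we have found the exact constant in the size effect, the effective Weibull modulus $\ln N/(\rho-1)$, and both terms of the breaking rate near failure.

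The limits are taken at fixed $\rho$, $\eta$ and $\beta$. They do not exclude the power-law fits of Ref. [4] as a description of moderate sizes. For the exponential rule, the prefactor of the lifetime is determined only up to a constant, and we have not treated the breaking rate.

## References

[1] H. E. Daniels, Proc. R. Soc. London A **183**, 405 (1945).

[2] B. D. Coleman, J. Appl. Phys. **29**, 968 (1958).

[3] D. G. Harlow and S. L. Phoenix, J. Compos. Mater. **12**, 195 (1978).

[4] S.-d. Zhang, Phys. Rev. E **59**, 1589 (1999); arXiv:cond-mat/9811297.

[5] L. Tierney, Adv. Appl. Probab. **14**, 95 (1982).

[6] C.-C. Kuo and S. L. Phoenix, J. Appl. Probab. **24**, 137 (1987).

[7] S. L. Phoenix and L. Tierney, Eng. Fract. Mech. **18**, 193 (1983).

[8] W. A. Curtin and H. Scher, Phys. Rev. B **55**, 12038 (1997).

[9] W. I. Newman and S. L. Phoenix, Phys. Rev. E **63**, 021507 (2001).

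[10] S. L. Phoenix and W. I. Newman, Phys. Rev. E **80**, 066115 (2009).

[11] M. A. Clemente, J. B. Gómez and A. F. Pacheco, Physica D (2019), doi:10.1016/j.physd.2018.10.003.

[12] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[13] F. Aurzada, J. Theor. Probab. **20**, 843 (2007); for exponentially decreasing weights, arXiv:0711.2576.

[14] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).

[15] H. P. Rosenthal, Israel J. Math. **8**, 273 (1970).
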